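\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage{times}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\ZFC{\mathrm{ZFC}}
\newcommand\MA{\mathbf{MA}}
\newcommand\PFA{\mathrm{PFA}}
\newcommand\HC{\mathrm{HC}}
\newcommand\Ht{\mathrm{ht}}
\newcommand\dom{\operatorname{dom}}
\newcommand\ran{\operatorname{ran}}
\newcommand\Zbb{\mathbb{Z}}
\newcommand\Ascr{\mathscr{A}}
\newcommand\Bscr{\mathscr{B}}
\newcommand\res{{\restriction}}
\renewcommand\emptyset{\varnothing}

\title{Small proper posets and the structure theory of Aronszajn lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{03E35, 03E05, 03E57, 06A05}
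\keywords{Aronszajn line, Countryman line, five element basis, universal linear order,
Proper Forcing Axiom, $\diamondsuit^+$}

\begin{document}

\begin{abstract}
We show that the Proper Forcing Axiom for posets of cardinality $\aleph_1$ implies none of
the main structure theorems for Aronszajn lines.
In particular, it is consistent with the failure of the five element basis theorem and with
the nonexistence of a universal Aronszajn line.
The main step is the construction, from $\diamondsuit^+$, of an Aronszajn line to which no
proper poset of cardinality $\aleph_1$ adds a Countryman suborder.
\end{abstract}

\maketitle

\section{Introduction}

Under the Proper Forcing Axiom (PFA), Aronszajn trees and Aronszajn lines (A-trees and
A-lines) admit a detailed classification. Its central results are the following:
\begin{enumerate}
\item \label{CI} Any two normal A-trees are club isomorphic \cite{AS}.
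\item \label{SC} Every A-line has a Countryman suborder \cite{basis}.
\item \label{two} The A-lines have a basis with two elements \cite{basis}.
\item \label{wqo} The A-lines are well quasi-ordered by embeddability \cite{MR}.
\item \label{univ} There is a universal A-line \cite{univ}.
\end{enumerate}
Statement (\ref{SC}) is Shelah's conjecture \cite{countryman}. Statement (\ref{two}),
together with Baumgartner's theorem on $\aleph_1$-dense sets of reals \cite{reals}, gives
the five element basis for the uncountable linear orders.

Moore and Todorcevic \cite{MT} recently took up the problem of deciding which parts of
this theory really need PFA. They, and independently Polymeris \cite{Polymeris}, showed that
$\MA_{\aleph_1}$ is consistent with a family of $2^{\aleph_1}$ pairwise incompatible
Countryman lines, and so proves neither (\ref{two}) nor (\ref{wqo}).
The distance from $\MA_{\aleph_1}$ to PFA is large, however, and for trees only a small
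part of it matters. Statement (\ref{CI}) and the consequences for Lipschitz trees which are
examined in \cite{MT} already follow from $\PFA(\omega_1)$, the restriction of PFA to posets
of cardinality $\aleph_1$. So does the existence of a two element basis for the Countryman
lines (see \cite{Polymeris}). The published proofs of (\ref{SC}), on which those of
(\ref{two})--(\ref{univ}) depend, use larger posets. This raises the question of whether
$\PFA(\omega_1)$ suffices for the whole theory.

Earlier work approaches this question from both sides. Moore \cite{mho} constructed a
counterexample to (\ref{SC}) from the weak club guessing principle $\mho$ and concluded that
(\ref{SC}) does not follow from the forcing axiom for $\omega$-proper posets. But
$\PFA(\omega_1)$ refutes $\mho$ (see \cite{AM}), so that example is not available here.
In the other direction, the hypotheses needed for (\ref{SC}) were reduced in \cite{KLMV}
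and then by Krueger and Moore \cite{KM}, who proved in $\ZFC$ that every A-line acquires a
Countryman suborder in some proper forcing extension.

In this paper we show that $\PFA(\omega_1)$ implies none of (\ref{SC})--(\ref{univ}).
Section \ref{anticipate:sec} develops a way of using $\diamondsuit^+$ to anticipate all
posets of cardinality $\aleph_1$ in a single recursion of length $\omega_1$.
In Section \ref{countryman:sec} it is used to build an A-line to which no stationary set
preserving poset of cardinality $\aleph_1$ adds a Countryman suborder. Thus the poset in the
theorem of Krueger and Moore cannot in general have cardinality less than $2^{\aleph_1}$.
In Section \ref{universal:sec} the same method is applied to universal lines.
Section \ref{indep:sec} combines these constructions to give, relative to $\ZFC$ alone, a
model of $\PFA(\omega_1)$ in which:
\begin{enumerate}[(a)]
\item There is an A-line with no Countryman suborder;
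\item Every basis for the A-lines has cardinality at least $2^{\aleph_1}$;
\item There are $2^{\aleph_1}$ A-lines, none of which embeds into another;
\item There is no universal A-line.
\end{enumerate}
No special iteration is needed: (a)--(d) hold whenever $\PFA(\omega_1)$ is forced over the
constructible universe in the usual way.

\begin{rem}
Some ingredients of the constructions are classical. The tree in Proposition
\ref{enum_exists} is a form of the Kurepa family obtained from $\diamondsuit^+$
(see \cite[II.7]{Kunen}). The product of a Kurepa tree with an A-tree, which appears in
Section \ref{universal:sec}, was considered by Baumgartner and Todorcevic \cite{bases}.
Keeping a tree Aronszajn by making its elements finite-to-one is a standard device
(see \cite{walks}).
\end{rem}

\section{Preliminaries}

General references are \cite{trees} for trees and linear orders and \cite{Kunen} for forcing.

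Our trees are, up to isomorphism, sets of transfinite sequences which are closed under
initial segments and ordered by extension. We write $\Ht(x)$ for the length of $x$,
$T_\alpha$ for the set of elements of $T$ of length $\alpha$, and $T \res E$ for
$\bigcup_{\alpha \in E} T_\alpha$. An \emph{$\omega_1$-tree} has height $\omega_1$ and
countable levels. A \emph{cofinal branch} of such a tree is a function with domain
$\omega_1$ whose proper initial segments belong to the tree, and an \emph{A-tree} is an
$\omega_1$-tree without one. An $\omega_1$-tree of finite-to-one functions into $\Zbb$ is an
A-tree in every extension which preserves $\omega_1$. An A-tree is \emph{normal} if every
element has uncountably many extensions and infinitely many immediate successors.
Trees $S$ and $T$ are \emph{club isomorphic} if $S \res E \cong T \res E$ for some club $E$.
The tree $S \otimes T$ consists of the pairs $(x,y) \in S \times T$ with $\Ht(x) = \Ht(y)$.

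A \emph{lexicographic ordering} of $T$ is specified by linearly ordering the immediate
successors of each element. One puts $x < y$ if either $x$ is a proper initial segment of
$y$, or $x$ and $y$ are incomparable and $x \res (\gamma+1)$ precedes $y \res (\gamma+1)$,
where $\gamma$ is least with $x(\gamma) \ne y(\gamma)$. The order of two incomparable
elements is inherited by their extensions.

An \emph{A-line} is an uncountable linear order which contains no copy of $\omega_1$, of its
reverse, or of an uncountable set of reals. A lexicographically ordered A-tree is an A-line,
and every A-line is isomorphic to an antichain in a lexicographically ordered A-subtree of
$2^{<\omega_1}$ \cite[\S5]{trees}. An uncountable linear order is \emph{Countryman} if its
square is a union of countably many chains in the coordinatewise order. A \emph{basis} for
the A-lines is a family of A-lines such that every A-line contains a copy of one of them.
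An A-line is \emph{universal} if it contains a copy of every A-line.

Suppose that $S$ and $T$ are lexicographically ordered. Two elements $(x,y)$ and $(x',y')$ of
$S \otimes T$ form an \emph{inversion} if $x$ is incomparable with $x'$, $y$ is incomparable
with $y'$, and $x < x'$ is equivalent to $y' < y$. A subset of $S \otimes T$ is
\emph{increasing} if it contains no inversion. For $F \subseteq S \times T$, set
\[
F^{\downarrow} := \{(x,y) \in S \otimes T : x \subseteq z \text{ and } y \subseteq w
\text{ for some } (z,w) \in F\}.
\]
This set is downward closed in $S \otimes T$. If $F$ is a chain in the coordinatewise order
on the product of the two lines, for instance the graph of an order preserving map, then
$F^\downarrow$ is increasing.

We call a poset \emph{small} if it has cardinality at most $\aleph_1$, and call a generic
extension by such a poset a \emph{small extension}. $\PFA(\omega_1)$ asserts that for any
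$\aleph_1$ dense subsets of a small proper poset there is a filter meeting all of them. It
implies $\MA_{\aleph_1}$. It also implies that any two normal A-trees are club isomorphic,
since the proper poset used for this in \cite{AS} is small (see also \cite[\S3]{MT}).

\begin{thm} \cite[III.3.2, III.4.1]{PIF} \label{iteration}
Assume CH and let $\langle P_\xi : \xi \leq \omega_2 \rangle$ be a countable support
iteration of small proper posets. Then $P_{\omega_2}$ is proper and $\aleph_2$-c.c., and for
$\xi < \omega_2$ the poset $P_\xi$ is proper and has a small dense subset.
\end{thm}

It follows that if $G \subseteq P_{\omega_2}$ is generic, then every subset of $\omega_1$ in
$V[G]$ belongs to $V[G_\xi]$ for some $\xi < \omega_2$, and that $V[G_\eta]$ is a small
extension of $V[G_\xi]$ whenever $\xi < \eta < \omega_2$. If $2^{\aleph_1} = \aleph_2$ in
$V$, then this remains true in $V[G]$, and it is well known that a suitable choice of the
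iterands makes $V[G]$ a model of $\PFA(\omega_1)$ (see e.g.\ the introduction of
\cite{DKMMZ}).

Finally, $\diamondsuit^+$ asserts that there are countable families
$\Ascr_\delta \subseteq \mathscr{P}(\delta)$ for $\delta < \omega_1$ with the following
property: for every $Z \subseteq \omega_1$ there is a club $C$ such that $Z \cap \delta$ and
$C \cap \delta$ are in $\Ascr_\delta$ for all $\delta \in C$. It follows from $V = L$ and
implies $\diamondsuit$ \cite[II.7, VI.5]{Kunen}.

\section{Anticipating small posets}
\label{anticipate:sec}

Call an $\omega_1$-tree $K$ \emph{enumerating} if its elements are sequences of countable
subsets of $\omega_1$ and every $Z \subseteq \omega_1$ is equal to $\bigcup \ran(b)$ for
some cofinal branch $b$ of $K$. Such a tree has $2^{\aleph_1}$ cofinal branches. Its
existence implies CH, since every subset of $\omega$ is $\bigcup \ran(h)$ for some
$h \in K$.

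\begin{prop} \label{enum_exists}
If $\diamondsuit^+$ holds, then there is an enumerating tree in every small extension which
preserves $\omega_1$, and in particular in $V$.
\end{prop}

\begin{proof}
For each $Z \subseteq \omega_1$ choose a club $C_Z$ as in $\diamondsuit^+$. We may assume
that $\emptyset \in \Ascr_0$ and $0 \in C_Z$. Define
\[
b_Z(\gamma) := Z \cap \max (C_Z \cap (\gamma+1))
\]
and let $K$ consist of the proper initial segments of the functions $b_Z$. If
$\delta = \max(C_Z \cap (\alpha+1))$, then $b_Z \res \alpha$ is determined by $\alpha$,
$\delta$, $Z \cap \delta$, and $C_Z \cap \delta$. Hence the levels of $K$ are countable.
Since $\bigcup \ran(b_Z) = Z$, $K$ is enumerating.

Now let $P$ be a poset on a subset of $\omega_1$ and let $G \subseteq P$ be a generic filter
such that $\omega_1$ is preserved. Identify $\omega_1$ with $\omega_1 \times \omega_1$, and
for $N \subseteq \omega_1 \times \omega_1$ set
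$N^G := \{\alpha : (\alpha,p) \in N \text{ for some } p \in G\}$. Every subset of $\omega_1$
in $V[G]$ has the form $N^G$ with $N \in V$, and the operation $N \mapsto N^G$ commutes with
unions. Therefore the sequences $\langle h(\gamma)^G : \gamma < \Ht(h) \rangle$ for
$h \in K$ form an enumerating tree in $V[G]$.
\end{proof}

Fix an enumerating tree $K$. Set $I := \omega_1 \times \omega$ and
$I_\alpha := \alpha \times \omega$. Elements of $I$ will be called \emph{labels}. Let $\HC$
be the set of hereditarily countable sets and use CH to fix a bijection
$w : \omega_1 \to \omega_1 \times \HC$. For $h \in K$, write $Z(h)$ for the image of
$\bigcup \ran(h)$ under $w$. Also fix a list
$\langle (p_\tau,i_\tau) : \tau < \omega_1 \rangle$ in which each element of
$\omega_1 \times I$ occurs uncountably often.

Suppose that sets $U(h,i) \in \HC$ are given for $h \in K$ and $i \in I$. We say that $\tau$
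is \emph{settled at $h$} if there is a $\beta$ such that
\[
\tau < \beta < \Ht(h) \qquad \text{and} \qquad (p_\tau, U(h \res \beta, i_\tau)) \in Z(h).
\]
The \emph{active label} at $h$ is $a(h) := i_\tau$, where $\tau$ is least such that $\tau$ is
not settled at $h$. Notice that $a(h)$ depends only on the sets $U(g,i)$ with $g$ a proper
initial segment of $h$. We may therefore refer to active labels while defining the sets
$U(h,i)$ by recursion on height.

\begin{lem} \label{dichotomy}
Let $U$ and $a$ be as above. If $P$ is a small poset and $\dot A$ is a $P$-name, then there
is a cofinal branch $b$ of $K$ for which one of the following holds:
\begin{enumerate}
\item \label{stuck} There are $i \in I$ and $p \in P$ such that for all sufficiently large
$\beta < \omega_1$, $a(b \res \beta) = i$ and $p$ forces
$\dot A \cap U(b \res \beta,i) \ne \emptyset$.
\item \label{avoid} $P$ forces that for every $i \in I$ there are unboundedly many
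$\beta < \check\omega_1$ with $\dot A \cap U(b \res \beta,i) = \emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that the underlying set of $P$ is a subset of $\omega_1$. Let $Z$ consist of
all $(p,Y) \in \omega_1 \times \HC$ such that either $p \notin P$ or some extension of $p$
forces $\dot A \cap \check Y = \emptyset$. Choose a cofinal branch $b$ such that $Z$ is the
union of the increasing sequence $\langle Z(b \res \beta) : \beta < \omega_1 \rangle$.
Call $\tau$ \emph{good} if $(p_\tau,U(b \res \beta,i_\tau)) \in Z$ for some $\beta > \tau$.
A good $\tau$ is settled at all sufficiently long initial segments of $b$, and any other
$\tau$ is settled at none of them.

Suppose that every $\tau$ is good. Given $p \in P$, $i \in I$, and $\alpha < \omega_1$, take
$\tau > \alpha$ with $(p_\tau,i_\tau) = (p,i)$. Then for some $\beta > \alpha$ an extension of
$p$ forces $\dot A \cap U(b \res \beta,i) = \emptyset$. This proves (\ref{avoid}).

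Otherwise, let $\tau$ be the least ordinal which is not good. Since $\tau$ is countable,
$a(b \res \beta) = i_\tau$ for all sufficiently large $\beta$. Moreover $p_\tau \in P$, and
for $\beta > \tau$ no extension of $p_\tau$ forces
$\dot A \cap U(b \res \beta,i_\tau) = \emptyset$. This proves (\ref{stuck}).
\end{proof}

In both applications, $U(h,i)$ will be a relation between tree elements of height $\Ht(h)$
which reverses the order for as long as $i$ is active. This rules out alternative
(\ref{stuck}) when $\dot A$ names an increasing set. Alternative (\ref{avoid}) will then
show that $\dot A$ eventually leaves \emph{all} of the relations along $b$, although at any
given level only one of them is required to reverse the order.

\section{An A-line with no Countryman suborder in small extensions}
\label{countryman:sec}

This section is devoted to the following theorem.

\begin{thm} \label{main}
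Assume $\diamondsuit^+$. There are a lexicographically ordered A-tree $T$ and uncountable
sets $Y_b \subseteq T$, indexed by a set $\Bscr$ of cardinality $2^{\aleph_1}$, such that
the following hold in every extension by a small poset which preserves stationary subsets of
$\omega_1$:
\begin{enumerate}
\item \label{no_C} $T$ is an A-line with no Countryman suborder;
\item \label{finitely_many} no uncountable linear order embeds into $Y_b$ for infinitely
many $b \in \Bscr$.
\end{enumerate}
\end{thm}

Fix an enumerating tree $K$ and let $\Bscr$ be the set of its cofinal branches. Using
$\diamondsuit$, choose $h_\delta \in K_\delta$ for each limit $\delta < \omega_1$ so that
$\{\delta : h_\delta = b \res \delta\}$ is stationary for every $b \in \Bscr$.

By recursion on $\beta < \omega_1$ we will define the level $T_\beta$ and, for
$h \in K_\beta$ and $i \in I$, a symmetric irreflexive relation $U(h,i)$ on $T_\beta$. This
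relation will be empty unless $i \in I_\beta$. Active labels are computed from $U$ as in
Section \ref{anticipate:sec}.

Some terminology is needed to state the requirements. For $\alpha < \beta$, an
\emph{$(\alpha,\beta)$-diagram} is a pair $(X,E)$ in which $X$ is a finite subset of
$T_\alpha$ and $E$ is a finite set of \emph{edges} $(x,y,h,i)$, where $x \ne y$ are in $X$,
$h \in K_\beta$, and $i \in I$. The diagram is:
\begin{itemize}
\item \emph{balanced} if for every $\sigma : K_\beta \to I$, the graph on $X$ formed by the
edges $(x,y,h,i)$ with $i = \sigma(h)$ is bipartite;
\item \emph{realized} if $(x,y) \in U(h \res \alpha,i)$ for every edge $(x,y,h,i)$, and the
map $h \mapsto h \res \alpha$ is one-to-one on the set of $h$ which occur in $E$.
\end{itemize}
Both notions make sense as soon as level $\alpha$ has been constructed. An
\emph{$n$-lifting} of $(X,E)$ is a map $x \mapsto x^*$ from $X$ into $T_\beta$ such that
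$x \subseteq x^*$, $|x^*(\gamma)| > n$ whenever $\alpha \leq \gamma < \beta$, and
$(x^*,y^*) \in U(h,i)$ for every edge $(x,y,h,i)$. If $\alpha < \gamma < \beta$, the
\emph{truncation to $\gamma$} of an $(\alpha,\beta)$-diagram is the $(\alpha,\gamma)$-diagram
obtained by replacing each $h$ with $h \res \gamma$. Truncations of realized diagrams are
realized.

The requirements at stage $\beta$ are as follows.
\begin{enumerate}[(R1)]
\item $T_\beta$ is a nonempty countable set of finite-to-one functions from $\beta$ into
$\Zbb \setminus \{0\}$, and $x \res \alpha \in T_\alpha$ for $x \in T_\beta$ and
$\alpha < \beta$.
\item If $h \in K_\beta$, $(x,y) \in U(h,i)$, $\alpha < \beta$, and $i \in I_\alpha$, then
$(x \res \alpha, y \res \alpha) \in U(h \res \alpha,i)$. If in addition
$i = a(h \res \alpha)$, then $x(\alpha) = -y(\alpha)$.
\item For every $\sigma : K_\beta \to I$, the graph
$\bigcup \{U(h,\sigma(h)) : h \in K_\beta\}$ is bipartite.
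\item For $\alpha < \beta$, every realized $(\alpha,\beta)$-diagram has an $n$-lifting for
every $n$.
\end{enumerate}
Observe that (R3) at stage $\alpha$ implies that every realized $(\alpha,\beta)$-diagram is
balanced. We start with $T_0 = \{\emptyset\}$.

\medskip
\noindent\emph{Successor stages.}
Call an $(\alpha,\alpha+1)$-diagram \emph{admissible} if it is balanced and each of its
edges $(x,y,h,i)$ satisfies either $(x,y) \in U(h \res \alpha,i)$ or
$i \in I_{\alpha+1} \setminus I_\alpha$. There are only countably many admissible diagrams.
List them as $(X_m,E_m)$ for $1 \leq m < \omega$, each appearing infinitely often. Since
$(X_m,E_m)$ is balanced, there is a $c_m : X_m \to \{-1,1\}$ such that $c_m(x) \ne c_m(y)$
whenever $E_m$ has an edge of the form $(x,y,h,a(h \res \alpha))$. For $x \in X_m$, let
$x^m$ be the sequence $x$ followed by the value $m\, c_m(x)$. Define
\begin{align*}
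T_{\alpha+1} &:= \{x^m : m \geq 1 \text{ and } x \in X_m\}, \\
U(h,i) &:= \{(x^m,y^m), (y^m,x^m) : m \geq 1 \text{ and } (x,y,h,i) \in E_m\}.
\end{align*}
Requirement (R1) is clear, and (R2) follows from admissibility, the choice of $c_m$, and
(R2) at stage $\alpha$. The new level is a disjoint union of copies of balanced diagrams,
which gives (R3). For (R4), a realized $(\alpha,\alpha+1)$-diagram is admissible and hence is
$(X_m,E_m)$ for some $m > n$, and then $x \mapsto x^m$ is an $n$-lifting. Given a realized
$(\alpha',\alpha+1)$-diagram with $\alpha' < \alpha$, first take an $n$-lifting of its
truncation to $\alpha$. This carries it to a realized $(\alpha,\alpha+1)$-diagram, to which
the previous case applies.

\medskip
\noindent\emph{Limit stages.}
Let $\delta$ be a limit ordinal. List all realized $(\alpha,\delta)$-diagrams with
$\alpha < \delta$ as $D_n$ for $n < \omega$, each appearing infinitely often, and suppose
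that $D_n$ is an $(\alpha_n,\delta)$-diagram. We construct an increasing sequence
$\langle \gamma_n : n < \omega \rangle$ with supremum $\delta$ and realized
$(\gamma_n,\delta)$-diagrams $\Gamma_n$. The vertices of $\Gamma_n$ will be partitioned into
\emph{blocks}, and an edge between different blocks is called a \emph{bridge}. We maintain:
\begin{itemize}
\item[$(*)$] Any two vertices in different blocks are joined by a bridge. Every bridge has
the form $(x,y,h_\delta,i)$, and different bridges have different labels $i$.
\end{itemize}

Let $\gamma_0 = 0$ and let $\Gamma_0$ be empty. Given $\Gamma_n$, choose $\gamma < \delta$
above $\gamma_n$, $\alpha_n$, and the $n$th term of a fixed sequence cofinal in $\delta$.
Take it large enough that $h \mapsto h \res \gamma$ is one-to-one on the set consisting of
$h_\delta$ and the elements of $K_\delta$ which occur in $\Gamma_n$ or $D_n$. By (R4) at
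stage $\gamma$, the truncation of $\Gamma_n$ to $\gamma$ has an $n$-lifting; let
$X \subseteq T_\gamma$ be its range. Choose $k \geq n$ with $k \geq |x(\alpha_n)|$ for all
$x \in X$, and let $X' \subseteq T_\gamma$ be the range of a $k$-lifting of the truncation of
$D_n$ to $\gamma$. The choice of $k$ makes $X$ and $X'$ disjoint.

Form a $(\gamma,\delta)$-diagram $\Gamma$ on $X \cup X'$ as follows. Transfer the edges and
blocks of $\Gamma_n$ to $X$, transfer the edges of $D_n$ to $X'$, and declare $X'$ to be a
new block. For each $x \in X$ and $y \in X'$, add a bridge $(x,y,h_\delta,i)$, using a
different label $i \in I_{\gamma+1} \setminus I_\gamma$ for each pair. The old bridges have
labels in $I_\gamma$, so $\Gamma$ satisfies $(*)$.

\begin{claim}
$\Gamma$ is balanced.
\end{claim}

\begin{proof}
Fix $\sigma : K_\delta \to I$. The edges of $\Gamma$ which lie inside blocks form a realized
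diagram, so those among them which are selected by $\sigma$ form a bipartite graph. By
$(*)$, $\sigma$ selects at most one bridge. The endpoints of this bridge lie in different
components of that graph, so adding it creates no cycle.
\end{proof}

It follows that the truncation of $\Gamma$ to $\gamma+1$ is admissible. Hence it occurs in
the list used to construct $T_{\gamma+1}$ with some index $m > n$. Set
$\gamma_{n+1} := \gamma+1$ and let $\Gamma_{n+1}$ be the image of $\Gamma$, with its blocks,
under $x \mapsto x^m$. This is a realized $(\gamma_{n+1},\delta)$-diagram satisfying $(*)$.

Each vertex of $\Gamma_n$ now has a designated extension in $\Gamma_{n+1}$, and the values
which are added to it all have absolute value greater than $n$. Following these extensions
and taking the union gives a finite-to-one function on $\delta$, the \emph{limit} of the
vertex. Let $T_\delta$ be the set of all such limits. For $h \in K_\delta$, let $U(h,i)$ be
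the symmetric closure of the set of all $(\bar x,\bar y)$ such that $(x,y,h,i)$ is an edge
of some $\Gamma_n$ and $\bar x,\bar y$ are the limits of $x,y$.

Requirements (R1) and (R2) follow from the same requirements at the stages $\gamma_n$. An
odd cycle violating (R3) would already be present in some $\Gamma_n$, which is impossible
since $\Gamma_n$ is realized and hence balanced. The copy of $D_n$ introduced at step $n$
gives, in the limit, an $n$-lifting of $D_n$. Since each diagram is listed infinitely often,
(R4) holds. This completes the recursion.

\medskip
The blocks pass to the limit and partition $T_\delta$ into finite sets, which we again call
blocks. No edge is added inside a block after the block is created. Together with $(*)$,
this gives two further properties of every limit level:
\begin{enumerate}[(B1)]
\item If $x,y \in T_\delta$ lie in different blocks, then $(x,y) \in U(h_\delta,i)$ for some
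$i \in I_\delta$.
\item For each $x \in T_\delta$, only finitely many $h \in K_\delta$ satisfy
$x \in \dom U(h,i)$ for some $i$.
\end{enumerate}
Let $T := \bigcup_{\beta < \omega_1} T_\beta$, with the lexicographic ordering induced by the
usual order on $\Zbb$. By (R1), $T$ is an A-tree, and hence an A-line, in every extension
which preserves $\omega_1$. The next proposition is the heart of the proof.

\begin{prop} \label{key}
Suppose that $P$ is a small poset which preserves stationary subsets of $\omega_1$ and that
$G \subseteq P$ is generic. In $V[G]$, let $A \subseteq T \otimes T$ be a downward closed set
which is a union of countably many increasing sets. Then there are stationarily many limit
ordinals $\delta$ such that whenever $(x,y) \in A$ has height $\delta$, $x$ and $y$ lie in
the same block.
\end{prop}

\begin{proof}
By passing below a condition in $G$, we may assume that $P$ forces that a name $\dot A$ for
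$A$ satisfies the hypotheses. Let $b \in \Bscr$ be given by Lemma \ref{dichotomy}.

Suppose that the first alternative holds, as witnessed by $i$ and $p$. Fix $\alpha$ such that
$i \in I_\alpha$ and $a(b \res \beta) = i$ for all $\beta \geq \alpha$. Set
$R := \bigcup_{\beta > \alpha} U(b \res \beta,i)$. By (R2), every $(x,y) \in R$ satisfies
\[
y(\gamma) = -x(\gamma) \quad \text{whenever } \alpha \leq \gamma < \Ht(x).
\]
In an extension by a generic filter containing $p$, the interpretation of $\dot A$ has
uncountable intersection with $R$, and so $R$ has an uncountable increasing subset $R'$.
Shrinking $R'$, we may assume that all its elements have the same restriction to $\alpha$.
An element of $R'$ is then determined by its first coordinate. Since $T$ has no uncountable
chain, there are $(x,y)$ and $(x',y')$ in $R'$ with $x$ and $x'$ incomparable. These first
differ at some $\gamma \geq \alpha$. Then $y$ and $y'$ also first differ at $\gamma$, where
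their values are $-x(\gamma)$ and $-x'(\gamma)$. This is an inversion in $R'$, a
contradiction.

So the second alternative holds. Working in $V[G]$, choose for each $i \in I$ an ordinal
$\beta(i)$ such that $i \in I_{\beta(i)}$ and $A \cap U(b \res \beta(i),i) = \emptyset$. The
set $\{\delta : h_\delta = b \res \delta\}$ is still stationary, so stationarily many of its
elements $\delta$ satisfy $\beta(i) < \delta$ for all $i \in I_\delta$. Fix such a $\delta$
and suppose that $(x,y) \in A$, where $x$ and $y$ lie in different blocks of $T_\delta$. By
(B1), $(x,y) \in U(b \res \delta,i)$ for some $i \in I_\delta$. By (R2) and the downward
closure of $A$, the restriction of $(x,y)$ to $\beta(i)$ belongs to
$A \cap U(b \res \beta(i),i)$. This contradicts the choice of $\beta(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $j$ be the label $(1,0)$ and for $b \in \Bscr$ define
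\[
Y_b := \bigcup_{\beta < \omega_1} \dom U(b \res \beta, j).
\]
If $x \ne y$ are in $T_1$, then the $(1,2)$-diagram whose only edge is $(x,y,b \res 2,j)$ is
admissible. Thus $U(b \res 2,j)$ is nonempty, and by (R4) so is $U(b \res \beta,j)$ for every
$\beta \geq 2$. In particular $Y_b$ is uncountable. From now on we work in an extension as in
the statement of the theorem.

To prove (\ref{no_C}), suppose that $X \subseteq T$ is Countryman. Then
$A := (X \times X)^\downarrow$ is a union of countably many increasing sets. Let $W_\delta$
be the set of elements of $T_\delta$ which have an extension in $X$. Each $W_\delta$ is
nonempty and $W_\delta \times W_\delta \subseteq A$. By Proposition \ref{key}, there are
uncountably many $\delta$ for which $W_\delta$ is contained in a single block and is
therefore finite. These finite sets form an inverse system under restriction, and by
compactness its inverse limit is nonempty. This gives a cofinal branch of $T$, which is
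impossible.

To prove (\ref{finitely_many}), suppose that $X$ is an uncountable linear order and that
$f_n : X \to Y_{b_n}$ is an embedding for each $n < \omega$, where the $b_n$ are distinct.
The set $F_n := \{(f_0(z),f_n(z)) : z \in X\}$ is a chain, so Proposition \ref{key} applies
to $A := \bigcup_n F_n^\downarrow$. Take a $\delta$ as in its conclusion which is large
enough that the $b_n \res \delta$ are distinct. Since $T \res \delta$ is countable and each
$f_n$ is one-to-one, there is a $z \in X$ such that $\Ht(f_n(z)) \geq \delta$ for all $n$.
Set $y_n := f_n(z) \res \delta$. Then $(y_0,y_n) \in A$, so all the $y_n$ lie in one block.
Consequently infinitely many of them are equal. But
$y_n \in \dom U(b_n \res \delta,j)$ by (R2), and this contradicts (B2).
\end{proof}

\section{Defeating candidates for a universal A-line}
\label{universal:sec}

An A-tree $S \subseteq \Zbb^{<\omega_1}$ is \emph{uniformly coherent} if for every
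$x \in S$, the level of $x$ consists precisely of the functions $\Ht(x) \to \Zbb$ which
differ from $x$ in finitely many places. Such trees exist in $\ZFC$ (see \cite{walks}) and
are normal. In the presence of club isomorphisms, it is enough to consider lexicographic
orderings of these trees.

\begin{lem} \label{coherent_rep}
If any two normal A-trees are club isomorphic, then every A-line embeds into a lexicographic
ordering of a uniformly coherent A-tree.
\end{lem}

\begin{proof}
Represent the given line as an antichain $X$ in a lexicographically ordered A-tree
$T \subseteq 2^{<\omega_1}$, and fix a uniformly coherent A-tree $S$. Enlarge $T$ by adding
all concatenations $t^\frown s$ with $t \in T$, $s \in S$, and $s(0) \notin \{0,1\}$, and
extend the ordering. The resulting tree, which we again call $T$, is a normal A-tree. Let $E$
be a club containing $0$ such that $T \res E \cong S \res E$. Replacing each element of $X$
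by one of its extensions, we may assume $X \subseteq T \res E$. Since $E$ is closed, the
ordering of $T$ restricts to a lexicographic ordering of $T \res E$. Thus the given line
embeds into a lexicographic ordering of $S \res E$.

It remains to see that $S \res E$ is isomorphic to a uniformly coherent tree. For consecutive
elements $\nu < \nu'$ of $E$, identify the countably infinite set
$\{x \res [\nu,\nu') : x \in S_{\nu'}\}$ with $\Zbb$, and code each element of $S \res E$ by
the sequence of its restrictions to these intervals. Two elements of the same height have
codes which differ in finitely many places, and every finite modification of a code is again
a code.
\end{proof}

\begin{thm} \label{non_embed}
Suppose that $K$ is an enumerating tree and $S$ is a lexicographically ordered uniformly
coherent A-tree. There is a lexicographic ordering of $K \otimes S$ which does not embed into
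$S$ in any small extension in which $\omega_1$ is preserved and $S$ is still an A-tree.
\end{thm}

\begin{proof}
Let $\langle d_i : i \in I \rangle$ list the finitely supported functions from $\omega_1$ to
$\Zbb$. For $x \in S$, write $x + d_i$ for the pointwise sum of $x$ and
$d_i \res \Ht(x)$. The map $x \mapsto x + d_i$ is an automorphism of the tree $S$. For
$h \in K_\beta$ and $i \in I$ define
\[
U(h,i) := \{((h,x), x + d_i) : x \in S_\beta\} \subseteq (K \otimes S) \otimes S,
\]
and let $a$ give the corresponding active labels. Order the immediate successors $(h',x')$
of an element $(h,x)$ of $K \otimes S$ first by their $K$-coordinates, in an arbitrary way,
and then by the rule
\[
(h',x') < (h',x'') \quad \text{if and only if} \quad x'' + d_{a(h)} < x' + d_{a(h)}.
\]

Suppose that a small poset $P$ forces that $\omega_1$ is preserved, $S$ is an A-tree, and
$\dot f : K \otimes S \to S$ is an embedding of linear orders. Let $\dot A$ name the
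increasing set $\dot f^{\downarrow}$ and let $b$ be given by Lemma \ref{dichotomy}.

Assume that the first alternative holds, as witnessed by $i$ and $p$. Fix $\alpha$ with
$a(b \res \gamma) = i$ for all $\gamma \geq \alpha$ and pass to an extension by a generic
filter containing $p$. There are uncountably many $x \in S$ such that
$((b \res \Ht(x),x), x + d_i)$ belongs to $A$. Since $S$ is an A-tree, two of them are
incomparable and first differ at some $\gamma \geq \alpha$. As $a(b \res \gamma) = i$, the
definition of the ordering shows that the two corresponding elements of $A$ form an
inversion. This is a contradiction.

So the second alternative holds. In an extension by $P$, choose for each $i$ an ordinal
$\beta(i)$ with $A \cap U(b \res \beta(i),i) = \emptyset$. Each of the following holds for a
club of limit ordinals $\delta$:
\begin{itemize}
\item $\beta(i) < \delta$ for all $i \in I_\delta$;
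\item every finitely supported function with support contained in $\delta$ is $d_i$ for some
$i \in I_\delta$;
\item every element which $f$ maps into $S \res \delta$ has height less than $\delta$.
\end{itemize}
Fix a $\delta$ with all three properties, take any $x \in S_\delta$, and set
$z := (b \res \delta,x)$. Then $f(z)$ has height at least $\delta$, and by coherence
$f(z) \res \delta = x + d_i$ for some $i \in I_\delta$. Thus $(z, x + d_i) \in A$, and its
restriction to $\beta(i)$ lies in $A \cap U(b \res \beta(i),i)$. This is again a
contradiction.
\end{proof}

\section{Independence results with \texorpdfstring{$\PFA(\omega_1)$}{PFA(w1)}}
\label{indep:sec}

We can now prove the results announced in the introduction.

\begin{thm} \label{model}
Assume $\diamondsuit^+$ and $2^{\aleph_1} = \aleph_2$. Let $G$ be generic for a countable
support iteration of length $\omega_2$ of small proper posets. The following are true in
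$V[G]$:
\begin{enumerate}
\item \label{m1} There is an A-line with no Countryman suborder.
\item \label{m2} Every basis for the A-lines has cardinality at least $2^{\aleph_1}$.
\item \label{m3} There are $2^{\aleph_1}$ A-lines, none of which embeds into another.
\item \label{m4} If any two normal A-trees are club isomorphic, then there is no universal
A-line.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T$ and $\langle Y_b : b \in \Bscr \rangle$ be given by Theorem \ref{main} in $V$. In
$V[G]$, $T$ is an A-line and $|\Bscr| = \aleph_2 = 2^{\aleph_1}$. A counterexample to either
conclusion of Theorem \ref{main} is coded by a subset of $\omega_1$: it is a suborder
together with a partition of its square into chains, or a linear order of cardinality
$\aleph_1$ together with countably many branches and embeddings. It would therefore belong to
some $V[G_\xi]$ with $\xi < \omega_2$. By Theorem \ref{iteration}, $V[G_\xi]$ is an extension
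of $V$ by a small proper poset, and proper posets preserve stationary sets. Hence both
conclusions of Theorem \ref{main} hold in $V[G]$. The first of them is (\ref{m1}).

Each $Y_b$ is an A-line and so contains a copy of some member of any given basis. A single
A-line can serve for only finitely many $b$, which proves (\ref{m2}). For the same reason,
each $Y_b$ embeds into $Y_{b'}$ for only finitely many $b'$. The free set theorem for set
mappings with finite values \cite[\S44]{EHMR} gives a $\Bscr' \subseteq \Bscr$ of cardinality
$\aleph_2$ such that $Y_b$ does not embed into $Y_{b'}$ whenever $b \ne b'$ are in $\Bscr'$.
This proves (\ref{m3}).

For (\ref{m4}), let $B$ be an A-line in $V[G]$. By Lemma \ref{coherent_rep}, $B$ embeds into a
lexicographically ordered uniformly coherent A-tree $S$. Fix $\xi < \omega_2$ such that $S$
and its ordering belong to $V[G_\xi]$. By Proposition \ref{enum_exists} there is an
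enumerating tree $K$ in $V[G_\xi]$. Order $K \otimes S$ by applying Theorem \ref{non_embed} in
that model. Since $S$ is an A-tree in $V[G]$, so is $K \otimes S$, and thus $K \otimes S$ is an
A-line in $V[G]$. An embedding of it into $S$ would belong to $V[G_\eta]$ for some $\eta$ with
$\xi < \eta < \omega_2$. But $V[G_\eta]$ is a small extension of $V[G_\xi]$ in which $\omega_1$
is preserved and $S$ is an A-tree, so there is no such embedding. Hence $K \otimes S$ does not
embed into $B$.
\end{proof}

\begin{cor}
If $\ZFC$ is consistent, then so is $\ZFC + \PFA(\omega_1)$ together with statements
{\rm (a)--(d)} of the introduction. In particular, $\PFA(\omega_1)$ does not imply that the
uncountable linear orders have a five element basis, that the A-lines are well quasi-ordered,
or that there is a universal A-line.
\end{cor}

\begin{proof}
Apply Theorem \ref{model} over $L$, choosing the iteration so that it forces
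$\PFA(\omega_1)$. The hypothesis of (\ref{m4}) then holds in the extension. A finite basis for
the uncountable linear orders would include a finite basis for the A-lines, contrary to
(\ref{m2}).
\end{proof}

\begin{rem}
CH holds at every intermediate stage of the iteration, so the iterands may also include
Baumgartner's small c.c.c. posets from \cite{reals}. Statements (a)--(d) are therefore
compatible with the conjunction of $\PFA(\omega_1)$ and the assertion that all
$\aleph_1$-dense sets of reals are isomorphic. In the resulting model the real types have a
one element basis and the Countryman lines have a two element basis. Thus Shelah's conjecture
is the only ingredient of the five element basis theorem which is missing there.
\end{rem}

\end{document}
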